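\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Gluing faces by rounding off an absolute value]{Gluing faces of positive scalar curvature manifolds by rounding off an absolute value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
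We give a short, elementary proof of the theorem of Carlotto and Li on gluing two manifolds with corners along isometric faces, keeping the scalar curvature positive and the adjacent boundary mean-convex or minimal. No partial differential equation is solved, and the sign restriction in the original statement is removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In 1980 Gromov and Lawson \cite[Theorem 5.7]{GL80} showed that a compact manifold with positive scalar curvature and strictly mean-convex boundary has a double of positive scalar curvature. The underlying principle is that, when two manifolds are joined along isometric boundaries, the sum of the two outward mean curvatures acts as scalar curvature concentrated on the interface. If this sum is non-negative, one should be able to smooth the metric at almost no cost. Such interfaces arise naturally in the study of Bartnik's quasi-local mass \cite{Bar89}, and Miao \cite{Mia02} proved the positive mass theorem in their presence by a mollification followed by a global conformal correction. Constructions supported near the interface were given by Brendle, Marques and Neves \cite[Theorem 5]{BMN11} and by B\"ar and Hanke \cite{BH23}; see \cite{RW23, Fre26} for other curvature conditions and further references.

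Carlotto and Li \cite{CL23} treated the case of an interface which itself has a boundary. Here two manifolds with corners are joined along a face that is orthogonal to its neighbors, and the smoothing must also keep those neighbors mean-convex, or exactly minimal. Their proof writes both metrics in block form on a collar, applies two deformations modelled on \cite{BH23}, and interpolates between the two warping factors by means of a specially designed function. It ends with a conformal correction, obtained from an eigenvalue problem and controlled by the Harnack inequality and elliptic regularity. The interpolation requires an extra sign condition on the mean curvatures of the two faces. Two later works are closely related. Almaraz and Wang \cite{AW25} extend Miao's method to interfaces orthogonal to the boundary of an asymptotically flat manifold; they need no sign condition, but their conformal correction is global. He and Li \cite{HL26} prove a smoothing theorem for closed manifolds assembled from Coxeter blocks, with corners of any codimension.

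The aim of this note is to prove the theorem of Carlotto and Li by calculus alone, and without the sign condition; the statement is Theorem \ref{thm:main}. After a diffeomorphism on each side, the two metrics together have the form $A+|t|B$, where $A,B$ are smooth tensors and the interface is $\{t=0\}$. We replace this by
\[
A+\beta(t)B,
\]
where $\beta$ is the usual mollification of $|t|$ at scale $\e$. Two observations then suffice. First, the boundary mean curvature is affine in $\beta'\in[-1,1]$, so it stays positive if it is positive on both sides. Second, a monotone mollifier gives
\[
\beta-|t|\le \e(1-|\beta'|)\le \e^2\beta''.
\]
Hence all error terms in the scalar curvature are absorbed, pointwise, by the single favorable term, which is a multiple of $\beta''$. A small conformal change beforehand supplies the strict inequalities that are needed. In the minimal case a second one, written in terms of the same function $\beta$, brings the boundary mean curvature back to zero.

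Several of these ingredients are borrowed. Factoring a defining function out of the difference of two metrics, and then modifying that factor, is the ansatz of \cite{BMN11}, where it is implemented with a two-scale profile involving a logarithmic cutoff. The function $\beta$ is the one behind the regularized maximum of convex analysis (see e.g.\ \cite{Aza12}). Collars that are orthogonal only along the interface are used in \cite{AW25} and \cite{HL26}. Gaining strict inequalities by a small conformal change is a standard device, and the fact that boundary mean curvature can be lowered under a strict scalar curvature bound is part of the deformation principle of \cite{BH23}. Our contribution is to combine these ideas through the two observations above. No result from these papers is used in the proof.

In Section \ref{sec:setup} we make the glued metric continuous, in Section \ref{sec:round} we make it smooth, and in Section \ref{sec:minimal} we show how to restore minimality of the boundary. The theorem is stated and proved in Section \ref{sec:main}, and Section \ref{sec:appl} records two consequences.

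\section{The two metrics along the interface}\label{sec:setup}

Let $(M_\pm,g_\pm)$ be smooth compact Riemannian manifolds with corners, of dimension $n+1\ge3$. As in \cite{CL23}, a face $F$ is called \emph{cylindrical} if it is a compact manifold with (possibly empty) boundary and has a collar neighborhood $F\times[0,\infty)$. Let $F_\pm\subset M_\pm$ be cylindrical faces, let $\phi:F_-\to F_+$ be an isometry of the induced metrics, and let $Y_\pm$ be the union of the other faces of $M_\pm$ that meet $F_\pm$.

The space $M=M_-\sqcup_\phi M_+$ becomes a manifold with corners when two collars are placed side by side. Any choice of collars is allowed, and the resulting smooth structure is fixed from now on. We regard $M_\pm$ as subsets of $M$, write $X$ for the common image of $F_\pm$, and set $Y=Y_-\cup Y_+$. The collars provide a neighborhood $X\times\R$ of $X=X\times\{0\}$, with points $(x,t)$, in which $M_\pm=\{\pm t\ge0\}$. All our deformations will have compact support in
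\[
W=X\times(-1,1),\qquad\text{whose boundary is}\qquad \partial W=\partial X\times(-1,1)\subset Y .
\]
By rescaling $t$ we can place $W$ inside any given neighborhood of $X$. We also fix a smooth even function $\zeta:\R\to[0,1]$, compactly supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

Mean curvatures are taken with respect to outward normals, so that the unit ball of $\R^{n+1}$ has boundary of mean curvature $n$, and \emph{mean-convex} means $H\ge0$. We write $R_g$ for the scalar curvature, $H_g$ for the mean curvature of $Y$ (or $Y_\pm$), and
\[
J=H_{g_-,F_-}+H_{g_+,F_+}\in C^\infty(X)
\]
for the sum of the mean curvatures of the two faces to be glued. Recall that in dimension $n+1$
\begin{equation}\label{eq:conf}
R_{e^{2\psi}g}=e^{-2\psi}\big(R_g-2n\Delta\psi-n(n-1)|\nabla\psi|^2\big),\qquad
H_{e^{2\psi}g}=e^{-\psi}\big(H_g+n\,\partial_\nu\psi\big),
\end{equation}
where $\nu$ is the outward $g$-unit normal. The second formula applies to any face.

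\begin{definition}
The metrics $g_-,g_+$ are \emph{matched} if, at the points of $X$,
\[
g_-=g_+=u^2dt^2+h
\]
for a positive function $u$ and a metric $h$ on $X$. Nothing is required for $t\ne0$.
\end{definition}

For matched metrics the outward unit normal of $M_\pm$ along $X$ is $\mp u^{-1}\partial_t$, and therefore
\begin{equation}\label{eq:J}
J=\frac1{2u}\tr_h\big(\partial_tg_--\partial_tg_+\big),
\end{equation}
where $\tr_h$ denotes the trace of the restriction to $TX$.

\begin{lemma}\label{lem:match}
Suppose that $Y_\pm$ meets $F_\pm$ at a right angle. Then there are diffeomorphisms $\Psi_\pm$ of $M_\pm$, equal to the identity on $X$ and outside a compact subset of $W$, such that $\Psi_-^*g_-$ and $\Psi_+^*g_+$ are matched, with $u=1$.
\end{lemma}

\begin{proof}
Fix a sign, and let $N$ be the $g_\pm$-unit normal field along $X$ with $dt(N)>0$. By hypothesis, $N$ is tangent to $\partial W$ along $\partial X$. Write $dt(N)=e^v$, and set
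\[
q=\frac{v}{e^v-1},\qquad E=q\,(N-\partial_t).
\]
Here $q=1$ where $v=0$, so $q$ is smooth and positive; note that $dt(E)=v$. Extend $E$ to $W$ independently of $t$. The vector field $t\zeta(t)E$ has compact support in $W$, is tangent to $\partial W$ and vanishes on $X$. Its time-one flow thus restricts to a diffeomorphism $\Psi_\pm$ of $M_\pm$ fixing $X$ pointwise. At a point of $X$ the linearization of this field is the endomorphism $L=dt(\cdot)E$. Since $L^2=vL$, we get
\[
d\Psi_\pm=e^L=\mathrm{Id}+q^{-1}L .
\]
This map is the identity on $TX$ and sends $\partial_t$ to $N$. Hence $\Psi_\pm^*g_\pm=dt^2+h$ along $X$, where $h$ is the metric induced on $X$ by either of $g_-,g_+$.
\end{proof}

\begin{remark}
It is pointed out in \cite{CL23} that if the block form $u^2dt^2+h_t$ is imposed on whole collars, then the two warping factors cannot agree on $X$ unless $H_{g_-}=H_{g_+}$ on $\partial X$. We avoid this obstruction by letting the mixed components of the metrics be nonzero for $t\neq0$.
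\end{remark}

\section{Deformation to a smooth metric}\label{sec:round}

We now remove the singularity along $X$, assuming that the inequalities on the mean curvatures are strict there.

\begin{proposition}\label{prop:round}
Let $g_-,g_+$ be matched, with $J>0$ on $X$ and $H_{g_\pm}>0$ at the points of $\partial X$. For every sufficiently small $\e>0$ there is a smooth metric $g_\e$ on $M$ such that:
\begin{enumerate}[(1)]
\item $g_\e=g_\pm$ on $M_\pm\setminus\big(X\times(-\e,\e)\big)$;
\item $H_{g_\e}>0$ on $\partial X\times[-\e,\e]$;
\item $R_{g_\e}\ge R_{g_\pm}$ on $M_\pm$.
\end{enumerate}
\end{proposition}

The proof uses the following smoothing of the absolute value.

\begin{lemma}\label{lem:beta}
For every $\e>0$ there is a smooth even function $\beta=\beta_\e:\R\to\R$ such that $\beta(t)=|t|$ for $|t|\ge\e$, $\beta(t)\le\e$ for $|t|\le\e$, and
\begin{equation}\label{eq:beta}
0\le\beta(t)-|t|\le\e\big(1-|\beta'(t)|\big)\le\e^2\beta''(t)\qquad\text{for all }t .
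\end{equation}
In particular $\beta'(0)=0$, $|\beta'|\le1$ and $\beta''\ge0$.
\end{lemma}

\begin{proof}
Take a smooth even function $\eta\ge0$, supported in $[-\e,\e]$ and non-increasing on $[0,\e]$, with $\int_0^\e\eta=1$. Define $\beta$ by $\beta''=\eta$, $\beta'(0)=0$ and $\beta(\e)=\e$. Then $\beta$ is even, $0\le\beta'\le1$ on $[0,\infty)$, and $\beta(t)=t$ for $t\ge\e$. For $0\le t\le\e$ we have
\[
1-\beta'(t)=\int_t^\e\beta'',\qquad \beta(t)-t=\int_t^\e(1-\beta').
\]
Both integrands are non-negative and non-increasing, so each integral lies between $0$ and $\e$ times the value of its integrand at $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
Extend each of $g_\pm$ across $X$ to a smooth symmetric tensor on $W$, in any way. Since $g_+-g_-$ vanishes at $t=0$, the tensors
\[
A=\frac{g_++g_-}{2},\qquad B=\frac{g_+-g_-}{2t}
\]
are smooth on $W$, and $g_\pm=A\pm tB$. Fix $\delta\in(0,1)$ such that $A+yB$ is positive definite for $|t|,|y|\le\delta$. For $\e\le\delta$ define
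\[
g_\e=A+\beta_\e(t)B\quad\text{on }W,\qquad g_\e=g_\pm\quad\text{on }M_\pm\setminus W.
\]
This is a smooth metric on $M$ satisfying (1).

To estimate its curvatures, consider $g=A+b(t)B$ for an arbitrary smooth function $b$. In local coordinates
\[
R_g=(g^{ik}g^{jl}-g^{ij}g^{kl})\,\partial_k\partial_lg_{ij}+(\text{a smooth function of }g\text{ and }\partial g).
\]
In coordinates adapted to the boundary, the second fundamental form is $-g(\nabla_{\partial_i}\partial_j,\nu)$ for tangential $i,j$, so $H_g$ is linear in $\partial g$, with coefficients depending smoothly on $g$. Consequently, at points $p=(x,t)$ with $|t|,|b(t)|\le\delta$,
\begin{align}
R_{A+bB}(p)&=P(p,b,b')+Q(p,b)\,b'',\label{eq:R}\\
H_{A+bB}(p)&=S_0(p,b)+S_1(p,b)\,b'\qquad(p\in\partial W),\label{eq:H}
\end{align}
where the smooth functions $P,Q,S_0,S_1$ are determined by $A$ and $B$ alone. They do not depend on the coordinates, because $b,b',b''$ can be prescribed independently at a given $t$. The coordinate formula also gives
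\[
Q(p,y)=B(\nabla t,\nabla t)-|\nabla t|^2\tr B,
\]
with gradient, norm and trace taken in the metric $A+yB$.

For $p\in X$ we have $A=u^2dt^2+h$, and $J=-u^{-1}\tr_hB$ by \eqref{eq:J}. Thus
\[
Q(p,0)=-u^{-2}\tr_hB=u^{-1}J>0 .
\]
For $p\in\partial X$, the choice $b(t)=\pm t$ in \eqref{eq:H} gives
\[
S_0(p,0)\pm S_1(p,0)=H_{g_\pm}(p)>0 .
\]
By compactness, after decreasing $\delta$ there is a constant $c>0$ such that $Q\ge c$ and $S_0>|S_1|$ whenever $|t|,|y|\le\delta$. As $|\beta'|\le1$, assertion (2) follows from \eqref{eq:H}.

Finally, let $C$ be a Lipschitz constant for $P(p,y,z)$ in the variables $(y,z)$, on the compact set where $|t|,|y|\le\delta$ and $|z|\le1$. Neither $c$ nor $C$ depends on $\e$. At a point $p$ with $0\le\pm t\le\e$ we have $\beta'=\pm|\beta'|$, and the choice $b(t)=\pm t$ in \eqref{eq:R} gives $R_{g_\pm}(p)=P(p,|t|,\pm1)$. Hence, by \eqref{eq:beta},
\[
R_{g_\e}-R_{g_\pm}\ \ge\ c\beta''-C(\beta-|t|)-C(1-|\beta'|)\ \ge\ (c-C\e^2-C\e)\,\beta'' .
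\]
The right-hand side is non-negative for small $\e$, which proves (3).
\end{proof}

\section{Prescribing zero mean curvature on the boundary}\label{sec:minimal}

The next statement is needed only in the minimal case. It removes an excess of boundary mean curvature, which need not be small.

\begin{proposition}\label{prop:minimal}
Let $R_0\in\R$, and let $g$ be a smooth metric on $M$ with $R_g>R_0$. Suppose that $H_g|_{\partial W}$ is non-negative and has compact support. Then there is a smooth function $\psi$, compactly supported in $W$, such that $R_{e^{2\psi}g}>R_0$ on $M$ and $H_{e^{2\psi}g}=0$ on $\partial W$.
\end{proposition}

\begin{proof}
Set $a=\frac1nH_g|_{\partial W}\ge0$, and let $\Omega$ be a relatively compact open subset of $\partial W$ containing $\supp a$. For small $r_0>0$, the inward normal exponential map identifies $\Omega\times[0,2r_0)$ with an open subset of $W$. There $g=dr^2+\gamma_r$, where $r$ is the second coordinate and the $\gamma_r$ are metrics on $\Omega$. Regard $a$ as a function independent of $r$. For $\e\le\min\{r_0,1\}$ and $\beta=\beta_\e$, put
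\[
\psi=\big(r-\beta(r)\big)\,a .
\]
This function vanishes outside the fixed compact set $\supp a\times[0,r_0]$, so it extends by zero to a smooth function on $M$. Since $\nu=-\partial_r$ and $\beta'(0)=0$, we have $\partial_\nu\psi=-a$. By \eqref{eq:conf}, $H_{e^{2\psi}g}=0$ on $\partial W$.

Because $|\nabla r|=1$ and $\nabla r\perp\nabla a$,
\begin{align*}
\Delta\psi&=-a\beta''+a(1-\beta')\Delta r+(r-\beta)\Delta a,\\
|\nabla\psi|^2&=a^2(1-\beta')^2+(r-\beta)^2|\nabla a|^2 .
\end{align*}
Lemma \ref{lem:beta} gives $|r-\beta|\le\e$ and $0\le1-\beta'\le\min\{1,\e\beta''\}$ for $r\ge0$. So, for a constant $C$ independent of $\e$, formula \eqref{eq:conf} yields
\[
e^{2\psi}R_{e^{2\psi}g}\ \ge\ R_g+2na\beta''-Ca(1-\beta')-C\e\ \ge\ R_g+(2n-C\e)\,a\beta''-C\e .
\]
For small $\e$ the right-hand side is at least $R_g-C\e$. Since $|\psi|\le\e\max a$ and $\min_MR_g>R_0$, it follows that $R_{e^{2\psi}g}>R_0$ once $\e$ is small enough.
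\end{proof}

\section{The gluing theorem and its proof}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $(M_\pm,g_\pm)$ be smooth compact Riemannian manifolds with corners, of dimension $n+1\ge3$, and let $\phi:F_-\to F_+$ be an isometry between cylindrical faces. Let $M=M_-\sqcup_\phi M_+$, the interface $X$ and the adjacent boundary $Y=Y_-\cup Y_+$ be as in Section \ref{sec:setup}, and let $R_0\in\R$. Assume that $R_{g_\pm}>R_0$ on $M_\pm$, that $Y_\pm$ is mean-convex and meets $F_\pm$ at a right angle, and that
\begin{equation}\label{eq:jump}
H_{g_-,F_-}+H_{g_+,F_+}\ge0\qquad\text{on }X .
\end{equation}
Then, for every open neighborhood $U$ of $X$, there are a smooth metric $g$ on $M$ and an open set $\hat U$ with closure in $U$ such that $g=g_\pm$ on $M_\pm\setminus\hat U$ and:
\begin{enumerate}[(1)]
\item $R_g>R_0$ on $M$;
\item $Y$ is mean-convex for $g$, and it is minimal for $g$ if $Y_-$ and $Y_+$ are minimal for $g_-$ and $g_+$.
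\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite[Section 5]{CL23} is the case $R_0=0$, with \eqref{eq:jump} replaced by the stronger hypothesis that $H_{g_-,F_-}\ge f$ and $H_{g_+,F_+}\ge-f$ for a function $f$ that does not change sign on $X$. The extension to general $R_0$, under that same hypothesis, is outlined there in a remark.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale $t$ so that $\overline W\subset U$, and take $\hat U=W$. Pulling back by the diffeomorphisms of Lemma \ref{lem:match} preserves all the hypotheses, and changes the metrics only on a compact subset of $W$. We may therefore assume that $g_-,g_+$ are matched, with $u=1$.

\medskip
\noindent\textbf{Step 1:} \emph{making the inequalities strict.}
Choose a smooth function $\rho\ge0$ on $X$ with $\rho=0$ and $d\rho\ne0$ along $\partial X$. For a constant $K>0$ let
\[
w(x,t)=-\zeta(2t)\,|t|-K\zeta(t)\rho(x).
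\]
Extended by zero, $w$ is continuous on $M$, smooth on each of $M_\pm$, and compactly supported in $W$. Along $F_\pm$, its derivative in the outward normal direction $\mp\partial_t$ equals $1$. Along $\partial W\cap M_\pm$, computing in the metric $g_\pm$,
\[
\partial_\nu w=-\partial_\nu\big(\zeta(2t)|t|\big)+K\zeta(t)|\nabla\rho| .
\]
The first term is bounded and vanishes for $|t|\ge\frac12$, while $\zeta(t)|\nabla\rho|$ has a positive lower bound for $|t|\le\frac12$. We can thus fix $K$ so large that $\partial_\nu w\ge0$ on $Y_\pm$, with strict inequality on $\partial X$.

Now fix $s>0$ so small that the metrics $\hat g_\pm=e^{2sw}g_\pm$ still satisfy $R_{\hat g_\pm}>R_0$. They are matched, since $w$ is continuous. By \eqref{eq:conf}, the sum of their mean curvatures along $X$ is $e^{-sw}(J+2ns)>0$, and $H_{\hat g_\pm}\ge0$ on $Y_\pm$, with strict inequality on $\partial X$.

\medskip
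\noindent\textbf{Step 2:} \emph{smoothing.}
Proposition \ref{prop:round}, applied to $\hat g_\pm$, gives a smooth metric $g_\e$ with $R_{g_\e}>R_0$ on $M$ and $H_{g_\e}\ge0$ on $Y$. It agrees with $g_\pm$ outside a compact subset of $W$. In the mean-convex case we take $g=g_\e$. If $Y_\pm$ are minimal for $g_\pm$, then $H_{g_\e}$ vanishes on $Y$ outside a compact subset of $\partial W$. Proposition \ref{prop:minimal} then applies to the (now fixed) metric $g_\e$, and we take $g=e^{2\psi}g_\e$.
\end{proof}

\section{Two consequences}\label{sec:appl}

The applications in \cite[Section 6]{CL23} follow from Theorem \ref{thm:main} just as they do there. For example, suppose two cylinders $X\times[0,1]$ and $X\times[1,2]$ carry metrics of positive scalar curvature for which all faces are minimal and meet at right angles, and which induce the same metric on $X\times\{1\}$. Then $J=0$, and the theorem gives a metric of the same kind on $X\times[0,2]$, unchanged near the two ends. This is the transitivity of weak concordance established in \cite{CL23}.

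Since our construction treats the two sides alike, it also gives a version with corners of the doubling theorems of \cite{GL80, BH23}.

\begin{corollary}
Let $(M_+,g_+)$ be a compact Riemannian manifold with corners, of dimension at least three, with $R_{g_+}>R_0$. Let $F_+$ be a mean-convex cylindrical face, and suppose that $Y_+$ is mean-convex (respectively, minimal) and meets $F_+$ at a right angle. Then the double $M$ of $M_+$ along $F_+$ has a smooth reflection-invariant metric $g$ with $R_g>R_0$, for which $Y$ is mean-convex (respectively, minimal), and which agrees with $g_+$ on $M_+$ outside any prescribed neighborhood of $F_+$. In particular, $F_+$ is totally geodesic for $g$.
\end{corollary}

\begin{proof}
Use the same collar on both halves, so that the reflection is $\iota(x,t)=(x,-t)$ on $W$, and set $g_-=\iota^*g_+$. In the proof of Theorem \ref{thm:main} we may take $\Psi_-=\iota\circ\Psi_+\circ\iota$, and the function $w$ is $\iota$-invariant. In Proposition \ref{prop:round}, choose two extensions that are exchanged by $\iota$. Then $A$ and $B$ are $\iota$-invariant, and so is $g_\e$, because $\beta$ is even. The function $\psi$ of Proposition \ref{prop:minimal} is built from the mean curvature and the normal exponential map of $\partial W$ for this invariant metric, so it is invariant too. Finally, $F_+$ is the fixed set of the isometry $\iota$, hence totally geodesic.
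\end{proof}

\end{document}
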